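\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Assump}[Theo]{Assumption}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemma}[Theo]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theo]{Remark}
\newtheorem{Example}[Theo]{Example}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\newcommand{\Prob}{\mathbb P}
\newcommand{\CC}{\mathbb C}\newcommand{\hCC}{\widehat{\mathbb C}}
\newcommand{\MM}{\mathbb M}\newcommand{\bF}{\mathbf F}
\newcommand{\ind}{\mathbf 1}\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}\newcommand{\ce}[1]{\lceil #1\rceil}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Cov}{Cov}

\title{Sliding block maxima of multivariate time series\\ under an optimal mixing condition}
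\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inference on the extreme-value copula of a stationary time series can be based on sliding block maxima of several sizes. The underlying functional central limit theorem, due to Zou, Volgushev and B\"ucher, requires three conditions on the alpha- and beta-mixing coefficients. We replace them by the single condition $\sum_{h\le\sqrt{nm}}\alpha(h)=o(m)$, where $n$ is the sample size and $m$ the block size. We show that this condition is optimal for every mixing rate and every sequence of block sizes, even among beta-mixing series. For the rank-based process we find a smoothness condition that is necessary and sufficient. If the alpha-mixing coefficients are summable, the theorem holds for all $m\to\infty$ with $m=o(n)$, and it extends to all block sizes from $1$ to $n$ simultaneously, with weights of optimal order. The proofs rest on a new maximal inequality for strongly mixing vectors. It also yields Donsker's theorem for the multivariate empirical distribution function under summability of the alpha-mixing coefficients alone.
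\end{abstract}

\noindent\textit{MSC:} Primary 62G32, 60F17; secondary 60G70, 62G30.\\
\textit{Keywords:} block maxima, empirical process, extreme-value copula, maximal inequality, strong mixing.

\section{Introduction}

The block maxima method infers the extremal behavior of a time series from its maxima over stretches of $m$ consecutive observations. Its modern theory lets $m$ grow with the sample size $n$ and takes the dependence between blocks into account. For multivariate series, \citet{BS14} developed such a theory for the empirical copula of disjoint block maxima. Sliding blocks, used for the extremal index by \citet{RSF09} and for heavy tails by \citet{BS18}, reduce the estimation variance.

Our starting point is the main result of \citet[Theorem 2.10]{ZVB}, henceforth ZVB. It gives weak convergence of the empirical copula process of sliding block maxima, jointly in the argument of the copula and in the block size $\fl{ma}$, with $a$ in a compact subset of $(0,\infty)$. Its hypotheses on the serial dependence are
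\begin{equation}\label{eq:old}
\alpha(h)=o(h^{-1-\varrho}),\qquad (n/m)^{1/2}\beta(m)\to0,\qquad (n/m)^{1/2+\zeta}\alpha(m)\to0
\end{equation}
for some $\varrho,\zeta>0$. It also needs one of three conditions on the way in which the copula of the block maxima approaches its limit.

Later work has widened the scope of the method under similar hypotheses. \citet{BZ23} treat univariate, piecewise stationary series and a single block size, assuming among other things that $(n/m)^{1/2}\beta(m)\to0$ and $(n/m)^{1+\omega}\alpha(m)\to0$ for some $\omega>0$. \citet{BSt26} need only alpha-mixing, again with $(n/m)^{1+\omega}\alpha(m)\to0$, but their limit theorem concerns finitely many, possibly unbounded, test functions. We know of no result that identifies which hypotheses are really needed.

We answer this question. First, \eqref{eq:old} can be replaced by
\[
\sum_{h\le\sqrt{nm}}\alpha(h)=o(m).
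\]
Beta-mixing is not needed, long-range dependence is allowed, and summable coefficients impose no restriction on the growth of $m$. Second, this condition is exact: whenever a mixing rate and a sequence of block sizes violate it, the conclusion fails for some beta-mixing series with that rate. Third, we replace the three alternative conditions on the copulas by a weaker one which, apart from a degenerate case, is also necessary. Finally, for summable coefficients, we remove the restriction of $a$ to a compact set.

The main difficulty is tightness, because alpha-mixing provides no coupling of the kind used by ZVB or by \citet{DMR95}. The bracketing theorems for alpha-mixing that we know of, such as those of \citet{AP94} and \citet{SS24}, require faster mixing for larger function classes. Even for the ordinary empirical distribution function, the best rate we know of is $\alpha(h)=O(h^{-1-\varrho})$; see \citet[Chapter 7]{Rio00} and \citet{Buc15}. We prove a maximal inequality in which the size of the index set and the mixing rate do not have to be traded against each other. As a by-product, $\sum_h\alpha(h)<\infty$ suffices for the ordinary empirical process in every dimension.

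Section~\ref{sec:main} contains the functional limit theorems. Section~\ref{sec:app} applies the method to the full range of block sizes and to block size one. Section~\ref{sec:ex} shows by examples that the conditions cannot be relaxed. The proofs are in the appendices.

Operations on vectors and inequalities between them are componentwise, $e_j$ is the $j$th unit vector, and $F^{\leftarrow}$ is the left-continuous inverse of $F$. Limits are for $n\to\infty$ unless stated otherwise, and $\Rightarrow$ denotes weak convergence as in \citet{VW96}.

\section{Functional weak convergence for sliding block maxima}\label{sec:main}

Let $(X_t)_{t\in\Z}$ be a strictly stationary series in $\R^d$ with continuous margins. Put $M_{k,i}=\max(X_i,\dots,X_{i+k-1})$. Let $F_k$ be the c.d.f.\ of $M_{k,1}$, with margins $F_{k,j}$, and write
\[
\bF_k(x)=(F_{k,j}(x_j))_{j\le d},\qquad U_{k,i}=\bF_k(M_{k,i}),\qquad C_k(u)=\Prob(U_{k,1}\le u).
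\]
For $\sigma$-fields $\mathcal A,\mathcal B$, let $\alpha(\mathcal A,\mathcal B)$ be the supremum of $|\Prob(E\cap E')-\Prob(E)\Prob(E')|$ over $E\in\mathcal A$ and $E'\in\mathcal B$. Set
\[
\alpha(h)=\alpha\big(\sigma(X_t:t\le0),\sigma(X_t:t\ge h)\big),\qquad \Lambda(y)=\sum_{1\le h\le y}\alpha(h).
\]
The coefficient $\beta(h)\ge\alpha(h)$ is the total variation distance between the joint law of $(X_t)_{t\le0}$ and $(X_t)_{t\ge h}$ and the product of their laws.

\begin{Assump}\label{A:dom}
The copulas $C_k$ converge pointwise to a copula $C_\infty$ as $k\to\infty$.
\end{Assump}

\begin{Assump}\label{A:mix}
The integers $m=m_n$ satisfy $m\to\infty$, $m=o(n)$ and $\Lambda(\sqrt{nm})=o(m)$.
\end{Assump}

Assumption~\ref{A:mix} implies $\alpha(h)\to0$. Given that $m\to\infty$ and $m=o(n)$, it holds if $\sum_h\alpha(h)<\infty$. It also holds if $(n/m)^{1/2}\alpha(m)\to0$, since $\Lambda(\sqrt{nm})\le\Lambda(m)+\sqrt{nm}\,\alpha(m)$. Hence \emph{each one} of the three conditions in \eqref{eq:old} implies it. For $\alpha(h)\asymp h^{-\kappa}$, it allows
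\[
\text{every } m\ \text{ if }\kappa>1,\qquad m\gg\log n\ \text{ if }\kappa=1,\qquad m\gg n^{(1-\kappa)/(1+\kappa)}\ \text{ if }\kappa<1.
\]
In contrast, \eqref{eq:old} requires both $\kappa>1$ and $m\gg n^{1/(2\kappa+1)}$.

\subsection{Known marginal distributions}

Fix $A=[a_\wedge,a_\vee]\subset(0,\infty)$, possibly a single point, and let
\[
\hat C^\circ_{n,k}(u)=\frac1{n-k+1}\sum_{i=1}^{n-k+1}\ind(U_{k,i}\le u),\qquad
\CC_n(u,a)=\sqrt{n/m}\,\{\hat C^\circ_{n,\fl{ma}}(u)-C_{\fl{ma}}(u)\}.
\]

\begin{Theo}\label{T:known}
Under Assumptions~\ref{A:dom} and~\ref{A:mix}, $\CC_n\Rightarrow\CC$ in $\ell^\infty([0,1]^d\times A)$. Here $\CC$ is a centered Gaussian process with continuous paths, and $\Cov(\CC(u,a),\CC(v,c))$ equals
\begin{equation}\label{eq:cov}
\int_{-a}^{c}\Big\{C_\infty(u^{1/a})^{a-\ell}\,C_\infty(v^{1/c})^{c-\ell}\,C_\infty(u^{1/a}\wedge v^{1/c})^{\ell}-C_\infty(u)C_\infty(v)\Big\}\,d\xi,
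\end{equation}
where $\ell=\ell(\xi)$ is the length of $[0,c]\cap[\xi,\xi+a]$ and $0^0=1$.
\end{Theo}

The limit is that of Theorem 2.4 in ZVB.

\begin{proof}
There are three steps, carried out in Appendix~\ref{app:A}.
(i) By \eqref{eq:red}, $\CC_n$ can be replaced by a sum of $n$ stationary terms.
(ii) By Lemma~\ref{L:equi}, it is asymptotically uniformly equicontinuous in probability.
(iii) By Lemma~\ref{L:fidi}, its finite-dimensional distributions converge.
The claim follows from Theorems 1.5.4 and 1.5.7 and Addendum 1.5.8 of \citet{VW96}.
\end{proof}

\begin{Remark}[The idea behind Step (ii)]
Cut the sample into $r\asymp\sqrt{n/m}$ blocks of length about $\sqrt{nm}$. Non-adjacent blocks then have mixing coefficient $\tau=o(1/r)$. A union bound over $N$ functions would multiply the error $r\tau$ by $N$. Consider instead, for each block, the random set of functions whose block sum is large. By Grothendieck's inequality, the intersection of two such sets is typically much smaller than their size, however many functions there are. Intersecting along a binary tree of depth $L$ reduces the loss from $N$ to $N^{1/L}$ (Lemma~\ref{L:inter}). This leads to a maximal inequality that costs an arbitrarily small power of $N$ (Proposition~\ref{P:max}), which is enough for chaining.
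\end{Remark}

\subsection{Unknown marginal distributions}

Let $\hat U_{k,i,j}$ be the proportion of indices $i'\le n-k+1$ with $M_{k,i',j}\le M_{k,i,j}$. Define $\hat C_{n,k}$ and $\hCC_n$ like $\hat C^\circ_{n,k}$ and $\CC_n$, with $\hat U_{k,i}$ in place of $U_{k,i}$. Regard $C_k$ as a c.d.f.\ on $\R^d$, put $\eps_n=\sqrt{m/n}$, and let
\[
\phi_n(z;u,a)=\eps_n^{-1}\{C_{\fl{ma}}(u+\eps_nz)-C_{\fl{ma}}(u)\},\qquad z\in\R^d.
\]

\begin{Assump}[Local linearity]\label{A:loc}
For every $j\le d$:
\begin{enumerate}
\item[(a)] the partial derivative $\dot C_{\infty,j}$ exists and is continuous on $\{u\in[0,1]^d:0<u_j<1\}$;
\item[(b)] for all $t\in\R$ and $\delta\in(0,1/2)$, we have $\phi_n(te_j;u,a)-t\dot C_{\infty,j}(u)\to0$ uniformly over $a\in A$ and $u\in[0,1]^d$ with $\delta\le u_j\le1-\delta$.
\end{enumerate}
\end{Assump}

Part (a) is the condition of \citet{Seg12}, also imposed by ZVB. Put $\dot C_{\infty,j}(u)=0$ if $u_j\in\{0,1\}$. Let $u^{(j)}$ be $u$ with all coordinates except the $j$th replaced by $1$, and let $\MM_n(u,a)=(\CC_n(u^{(j)},a))_{j\le d}$.

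\begin{Theo}[The empirical copula process of sliding block maxima]\label{T:rank}
Let Assumptions~\ref{A:dom} and~\ref{A:mix} hold. Then, uniformly on $[0,1]^d\times A$,
\begin{equation}\label{eq:rep}
\hCC_n(u,a)=\CC_n(u,a)+\phi_n(-\MM_n(u,a);u,a)+o_\Prob(1).
\end{equation}
If Assumption~\ref{A:loc} holds, then $\hCC_n\Rightarrow\hCC$ in $\ell^\infty([0,1]^d\times A)$, where
\[
\hCC(u,a)=\CC(u,a)-\sum_{j=1}^d\dot C_{\infty,j}(u)\,\CC(u^{(j)},a).
\]
Conversely, suppose that no bivariate margin of $C_\infty$ equals $\min(u,v)$. If $\hCC_n$ converges weakly to any process with continuous paths, then Assumption~\ref{A:loc} holds.
\end{Theo}

Part (a) of the assumption already excludes the margin $\min(u,v)$. Given (a), therefore, (b) is necessary and sufficient without exception.

\begin{Remark}
Given (a), part (b) says that the increments of $\eps_n^{-1}(C_{\fl{ma}}-C_\infty)$ in direction $e_j$ over distances of order $\eps_n$ vanish, uniformly as above. This follows from each alternative in Assumption 2.9 of ZVB. Relative compactness of these functions gives it by the Arzel\`a--Ascoli theorem, and uniform convergence of the partial derivatives gives it by integration. In their third alternative, there is in addition a second order term $\eps_n^{-1}\varphi(\fl{ma})S$ with $S$ H\"older continuous of order $\delta$. Its increments are $O(\eps_n^{\delta-1}\varphi(m))$, which they assume to be $o(1)$. Thus Theorem~\ref{T:rank} contains Theorem 2.10 of ZVB.
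\end{Remark}

\section{Applications under summable mixing coefficients}\label{sec:app}

\subsection{All block sizes at once}

The bias corrections of ZVB performed best in their simulations when very small blocks were included, and such blocks lie outside every compact $A$. We therefore let $a$ range over $(0,\infty)$, setting $\CC_n=\hCC_n=0$ when $\fl{ma}\notin\{1,\dots,n\}$.

\begin{Theo}\label{T:all}
Let Assumption~\ref{A:dom} hold, and let $\sum_h\alpha(h)<\infty$, $m\to\infty$ and $m=o(n)$. Let $w:(0,\infty)\to(0,\infty)$ be continuous with
\[
w(a)\big/\sqrt{a\log|\log a|}\to\infty\qquad\text{as }a\to0\text{ and as }a\to\infty.
\]
Then $\CC_n/w\Rightarrow\CC/w$ in $\ell^\infty([0,1]^d\times(0,\infty))$. If Assumption~\ref{A:loc} holds for every compact $A$, then also $\hCC_n/w\Rightarrow\hCC/w$.

The order of the weight cannot be lowered: if $0<C_\infty(u)<1$, then almost surely $\limsup|\CC(u,a)|/\sqrt{a\log|\log a|}>0$, both as $a\to0$ and as $a\to\infty$.
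\end{Theo}

\subsection{Block size one}

The proof of Step (ii) also applies to the ordinary empirical process.

\begin{Theo}\label{T:donsker}
Let $(X_t)$ be strictly stationary in $\R^d$ with an arbitrary c.d.f.\ $F$, and let $\sum_h\alpha(h)<\infty$. Then $n^{-1/2}\sum_{t=1}^n\{\ind(X_t\le\cdot)-F\}$ converges weakly in $\ell^\infty(\R^d)$ to a tight centered Gaussian process with covariance $\sum_{h\in\Z}\Cov(\ind(X_0\le x),\ind(X_h\le y))$.
\end{Theo}

This is the condition in the central limit theorem of \citet{Ibr62} for a single bounded variable. Uniformity in $x$ therefore requires no additional mixing.

\section{Examples and optimality}\label{sec:ex}

\begin{Theo}\label{T:opt}
Let $d=2$, $1\in A$, $m\to\infty$ and $m=o(n)$. Let $(\theta_h)$ be a nonincreasing null sequence in $(0,1]$ with
\[
\limsup_{n\to\infty}\frac1m\sum_{h\le\sqrt{nm}}\theta_h>0.
\]
Then there is a strictly stationary series with continuous margins and $\beta(h)\le\theta_h$ for all $h$, which satisfies Assumptions~\ref{A:dom} and~\ref{A:loc} with $C_\infty(u,v)=uv$, and for which neither $\CC_n$ nor $\hCC_n$ converges weakly to a process with continuous paths.
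\end{Theo}

Consider the class of series with $\alpha(h)\le\theta_h$ that satisfy the copula assumptions. The convergence statements of Section~\ref{sec:main} hold throughout this class \emph{if and only if} $\sum_{h\le\sqrt{nm}}\theta_h=o(m)$. The same is true with $\beta$ in place of $\alpha$.

Assumption~\ref{A:loc}(b) cannot be dropped either, even for independent data.

\begin{Example}
Given $m\to\infty$ with $m=o(n)$, choose $n_1<n_2<\cdots$ such that $m_l:=m_{n_l}$ satisfies $m_1\ge2$ and $m_{l+1}\ge4m_l$, and such that $\delta_l=(m_l/n_l)^{1/4}\le1/2$ decreases. Put $x_l=1-1/m_l$ and $E=\bigcup_l[x_l,x_l+\delta_l/m_l]$. Let the $X_t$ be i.i.d., with $X_{t,1}$ uniform on $[0,1]$. If $X_{t,1}\in E$, put $X_{t,2}=X_{t,1}$. Otherwise draw $X_{t,2}$ independently and uniformly from $[0,1]\setminus E$.

Both margins are uniform, and the probability that both coordinates exceed $1-s$ is $o(s)$. Hence $C_\infty(u,v)=uv$. The function $C_1(\cdot,x_l)$ is constant on $[x_l,x_l+\delta_l/m_l]$. With $u_l=x_l^{m_l}\to e^{-1}$, it follows that $C_{m_l}(\cdot,u_l)$ is constant on $[u_l,u_l(1+\delta_l)]$. Since $\eps_{n_l}=\delta_l^2$, we get $\phi_{n_l}(e_1;(u_l,u_l),1)=0$ for large $l$, whereas $\dot C_{\infty,1}(u_l,u_l)\to e^{-1}$. By Theorem~\ref{T:rank}, $\hCC_n$ has no weak limit with continuous paths when $1\in A$.
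\end{Example}

\appendix
\section{Proofs for Section~\ref{sec:main}}\label{app:A}

A bar denotes centering at the mean, and $\|\cdot\|$ is the supremum norm. The constant $K$ may change from line to line. We put $q=\sqrt{nm}$. By monotonicity, $\alpha(\ce{p/2})\le2\Lambda(p)/p$ for integers $p\ge1$.

\subsection{Step (i): reduction}

Let $g_i(k,x)=\ind(M_{k,i}\le x)$ and $S_n(k,x)=\sum_{i=1}^n\bar g_i(k,x)$, using the series beyond time $n$. Almost surely, $\ind(U_{k,i}\le u)=g_i(k,\bF_k^\leftarrow(u))$ for all $u$. The average of $n$ numbers in $[0,1]$ and the average of the first $n-k+1$ of them differ by at most $k/n$. Hence
\begin{equation}\label{eq:red}
\big|\CC_n(u,a)-q^{-1}S_n(k,\bF_k^\leftarrow(u))\big|\le k/q\qquad\text{for } k=\fl{ma}\in\{1,\dots,n\}.
\end{equation}
By right-continuity, suprema may be restricted to rational $u$.

We also record a simple fact. If $g_i(k,x)-g_i(k+1,x)=1$, then $X_{i+k}\not\le x$, so that $g_{i'}(k,x)=0$ for $i<i'\le i+k$. Thus
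\begin{equation}\label{eq:one}
g_i(k,x)-g_i(k+1,x)=1\ \text{ for at most one of any $k+1$ consecutive indices } i.
\end{equation}
Taking expectations gives, for $F_k$ and for each of its margins,
\begin{equation}\label{eq:lip}
0\le F_k(x)-F_{k'}(x)\le(k'-k)/k\qquad(k\le k').
\end{equation}

\subsection{Maximal inequalities}

Call random elements $\xi_1,\dots,\xi_r$ \emph{$\tau$-separated} if $\alpha(\sigma(\xi_1,\dots,\xi_i),\sigma(\xi_{i+1},\dots,\xi_r))\le\tau$ for all $i$. The property passes to subsequences and to functions of consecutive groups. We use two classical bounds for real $\tau$-separated variables \citep{VR59,Ibr62}. If $|\xi_1|,|\xi_2|\le1$, then $|\Cov(\xi_1,\xi_2)|\le4\tau$. Moreover,
\begin{equation}\label{eq:VR}
\Big|\E\prod_{l\le r}e^{\mathrm is\xi_l}-\prod_{l\le r}\E e^{\mathrm is\xi_l}\Big|\le16r\tau .
\end{equation}

\begin{Lemma}\label{L:scalar}
If $\xi_1,\dots,\xi_r$ are real, centered and $\tau$-separated, and $v=\sum_l\E\xi_l^2$, then $\Prob(|\sum_l\xi_l|>x)\le2v/x^2+32r\tau$ for all $x>0$.
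\end{Lemma}
\begin{proof}
By \eqref{eq:VR}, the characteristic function $\psi$ of the sum satisfies $|1-\psi(s)|\le vs^2/2+16r\tau$. The probability is at most $\frac x2\int_{-2/x}^{2/x}|1-\psi(s)|\,ds$.
\end{proof}

\begin{Lemma}\label{L:inter}
Let $L\ge1$, and let $E_1,\dots,E_{2^L}$ be $\tau$-separated random subsets of a set $T$ with $|T|\le N$. If $\Prob(t\in E_l)\le\pi$ for all $t$ and $l$, then
\[
\Prob\Big(\bigcap_lE_l\ne\emptyset\Big)\le2^L(2N)^{1/L}(\pi+8\tau).
\]
\end{Lemma}
\begin{proof}
Let $Y,Y'$ be $\tau$-separated vectors in $\R^T$, with finitely many values and Euclidean norms at most $b$. Then
\begin{equation}\label{eq:hilb}
|\E\langle Y,Y'\rangle-\langle\E Y,\E Y'\rangle|\le8\tau b^2 .
\end{equation}
This is a version of the covariance inequality of \citet{DP82}. To obtain it, put $c_{yy'}=\Prob(Y=y,Y'=y')-\Prob(Y=y)\Prob(Y'=y')$. For all signs $s_y,s'_{y'}$ we have $|\sum c_{yy'}s_ys'_{y'}|\le4\tau$. Grothendieck's inequality, whose real constant is below $2$ \citep{Kri79}, then gives $|\sum c_{yy'}\langle y,y'\rangle|\le8\tau b^2$.

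Put $\vartheta=(2N)^{1/L}$ and $N_i=N\vartheta^{-i}$. For a dyadic subinterval $I$ of $\{1,\dots,2^L\}$ of length $2^i$, let $E_I=\bigcap_{l\in I}E_l$, and call $I$ good if $|E_I|\le N_i$. All singletons are good, and $N_L=1/2$. So if the full intersection is nonempty, some $I$ is not good although both of its halves $I',I''$ are good.

Fix $I$ of length $2^i$. Let $Y$ be the indicator vector of $E_{I'}$ if $I'$ is good, and zero otherwise. Define $Y'$ from $I''$ in the same way. Both vectors have squared norm at most $N_{i-1}$, and $\langle\E Y,\E Y'\rangle\le\pi N_{i-1}$. On the event in question, $\langle Y,Y'\rangle=|E_I|>N_i$. By \eqref{eq:hilb} and Markov's inequality, this has probability at most $\vartheta(\pi+8\tau)$. Sum over the $2^L-1$ choices of $I$.
\end{proof}

\begin{Prop}\label{P:max}
For each $\eta\in(0,1]$ there is $K=K(\eta)$ with the following property. Let $\xi_1,\dots,\xi_r$ be centered, $(1/r)$-separated vectors in $\R^T$, where $|T|\le N$. If $\|\xi_l\|\le1$ and $\E\xi_l(t)^2\le1/r$ for all $l$ and $t$, then
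\[
\Prob\Big(\Big\|\sum_l\xi_l\Big\|>KN^{3\eta}\Big)\le KN^{-\eta/4}.
\]
\end{Prop}
\begin{proof}
Put $L=\ce{4/\eta}$, $R=2^{L+1}$ and $D=\ce{R^{6/\eta}}$. Let $i_*$ be minimal with $D^{i_*}\ge r$, and pad the sequence with zeros to length $D^{i_*}$. The nodes of level $i$ are the $D$-adic intervals of length $D^i$. Write $\xi_J=\sum_{l\in J}\xi_l$.

For $1\le i\le i_*$, put $y_i=D^{i-1}/r<1$ and $x_i=y_i^{1/8}$. Level $i$ has at most $1/y_i$ nodes, and $\sum_ix_i\le K$. Call a child $J$ of a level-$i$ node \emph{$t$-large} if $|\xi_J(t)|>x_i$. By Lemma~\ref{L:scalar}, this has probability at most $34y_i^{3/4}$. We distinguish three kinds of levels.

\emph{Low levels: $D^{i-1}\ge N^\eta$ and $y_i\le N^{-6}$.} As in the inequality of \citet{HJ74}, two large terms are unlikely. The probability that some node of level $i$ has two children $J$ with $\|\xi_J\|>x_i$ is at most
\[
y_i^{-1}D^2\{(34Ny_i^{3/4})^2+1/r\}\le K(N^2y_i^{1/2}+D^{1-i}).
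\]
The sum over the low levels is at most $K(N^{-1}+N^{-\eta})$.

\emph{High levels: $D^{i-1}\ge N^\eta$ and $N^{-6}<y_i\le N^{-\eta}$.} Fix $R$ children of a node and arrange them in $2^L$ consecutive pairs. Let $E_l$ be the set of $t$ for which both members of the $l$th pair are $t$-large. Then $\Prob(t\in E_l)\le34^2y_i^{3/2}+1/r$. By Lemma~\ref{L:inter}, the probability that some node of level $i$ has $R$ children that are $t$-large for a common $t$ is at most
\[
y_i^{-1}D^R2^L(2N)^{1/L}(34^2y_i^{3/2}+9/r)\le KN^{\eta/4}(y_i^{1/2}+D^{1-i}).
\]
The sum over the high levels is at most $KN^{-\eta/4}$.

\emph{Remaining levels.} There are at most $2+2\eta\log_DN$ of these.

Let $b_i$ be the maximum of $\|\xi_J\|$ over the nodes of level $i$, so that $b_0\le1$. Outside the exceptional events above, $b_i\le\kappa_ib_{i-1}+Dx_i$, where $\kappa_i$ equals $1$, $R$ and $D$ at low, high and remaining levels, respectively. There are at most $1+6\log_DN$ high levels, and $R^6\le D^\eta$. Hence $\prod_i\kappa_i\le RD^2N^{3\eta}$, and $b_{i_*}\le(1+D\sum_ix_i)\prod_i\kappa_i\le KN^{3\eta}$.
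\end{proof}

Next we chain, using adaptive truncation as in \citet{Oss87}. Let $Z_1,\dots,Z_r$ be centered processes on a countable set $T$. For $P\subset T$, put $\Delta_i(P)=\sup_{s,t\in P}|Z_i(s)-Z_i(t)|$. Call $P$ an \emph{$\eps$-cell} if, for every $i$,
\[
\sup_{s,t\in P}\E\{Z_i(s)-Z_i(t)\}^2\le\eps^2/r\qquad\text{and}\qquad\E(\Delta_i(P)-\eps)_+^2\le\eps^2/r .
\]
Subsets of $\eps$-cells are $\eps$-cells.

\begin{Prop}\label{P:chain}
Let $V\ge1$ and $\delta\in(0,1/2]$. Suppose that the $Z_i$ are $(1/r)$-separated and $\|Z_i\|\le\delta$. Suppose also that, for each $\eps\in(0,\delta]$, there is a partition $\mathcal P_\eps$ of $T$ into at most $\eps^{-V}$ $\eps$-cells. Then, with $K=K(V)$,
\[
\Prob\Big(\max_{P\in\mathcal P_\delta}\sup_{s,t\in P}\Big|\sum_i\{Z_i(s)-Z_i(t)\}\Big|>K\delta^{1/2}\Big)\le K\delta^{1/24}.
\]
\end{Prop}
\begin{proof}
Put $\delta_j=\delta^{2^j}$, and let $\mathcal Q_j$ be the common refinement of $\mathcal P_{\delta_0},\dots,\mathcal P_{\delta_j}$. For $j\ge1$ it has at most $N_j=\delta_{j-1}^{-4V}$ members. Let $Q_j(t)$ be the member that contains $t$, and let $\pi_jt$ be a point of it that depends only on $Q_j(t)$. Write $\Delta_{ij}(t)=\Delta_i(Q_j(t))$, and let $\nu_i(t)$ be the first $j$ with $\Delta_{ij}(t)>2\delta_j$. Then $1\le\nu_i(t)\le\infty$. For $j\ge1$, define
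\[
Y_{ij}(t)=\{Z_i(\pi_jt)-Z_i(\pi_{j-1}t)\}\ind(\nu_i(t)\ge j),\qquad W_{ij}(t)=\Delta_{ij}(t)\ind(\nu_i(t)=j).
\]
Both depend on $t$ only through $Q_j(t)$, and both are bounded by $2\delta_{j-1}$. Further,
\[
\E Y_{ij}^2\le\delta_{j-1}^2/r,\qquad \E W_{ij}^2\le4\E(\Delta_{ij}-\delta_j)_+^2\le4\delta_j^2/r,\qquad \E W_{ij}\le\frac{\E W_{ij}^2}{2\delta_j}\le\frac{2\delta_j}r .
\]
By telescoping, $|Z_i(t)-Z_i(\pi_0t)-\sum_jY_{ij}(t)|\le\sum_jW_{ij}(t)$, also when $\nu_i(t)=\infty$. Since the $Z_i$ are centered,
\[
\Big|\sum_i\{Z_i(t)-Z_i(\pi_0t)\}\Big|\le\sum_{j\ge1}\Big(\Big\|\sum_i\bar Y_{ij}\Big\|+\Big\|\sum_i\bar W_{ij}\Big\|+4\delta_j\Big).
\]
Apply Proposition~\ref{P:max}, with $N=N_j$ and $\eta=1/(24V)$, to $\bar Y_{ij}/(4\delta_{j-1})$ and to $\bar W_{ij}/(4\delta_{j-1})$. Each of the two norms is at most $K\delta_{j-1}^{1/2}$ outside an event of probability $K\delta_{j-1}^{1/24}$. Sum over $j$.
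\end{proof}

\subsection{Step (ii): asymptotic equicontinuity}

Let $k_0,k_1,\rho,p$ be positive integers with $k_0\le k_1\le\rho k_0$ and $p\ge2k_1$. Let $T$ be the set of pairs $(k,\bF_k^\leftarrow(u))$ with $k_0\le k\le k_1$ and $u$ rational. Put
\[
B_l(k,x)=\sum_{i=(l-1)p+1}^{lp}g_i(k,x),\qquad\Sigma=k_1+\Lambda(p).
\]
The odd blocks $B_1,B_3,\dots$ are $\alpha(\ce{p/2})$-separated, and the even blocks have the same joint law. If $|\zeta_i|\le1$ and $\zeta_i$ is a function of $X_i,\dots,X_{i+k_1-1}$, the covariance inequality gives
\begin{equation}\label{eq:var}
\Var\sum_{i\le p}\zeta_i\le8p\Sigma .
\end{equation}

\begin{Lemma}\label{L:cells}
There is $V=V(d,\rho)$ with the following property. Let $\lambda\ge\max\{p,\sqrt{rp\Sigma}\}$ and $Z_i=\bar B_{2i-1}/\lambda$ for $i\le r$. Then, for each $\eps\le1/2$, the set $T$ can be partitioned into at most $\eps^{-V}$ $\eps$-cells.
\end{Lemma}
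\begin{proof}
Write $B=B_1$.

\emph{Changing the block size.} Split the sum $B(k,x)-B(k+1,x)$ into at most $2p/k_0$ consecutive groups of at most $k_0$ terms, all but the last of full length. By \eqref{eq:one}, each group sum is $0$ or $1$. Groups at lag $\rho+1+l$, $l\ge1$, have covariance at most $\alpha(lk_0)$ in absolute value, and $\sum_{l\le p/k_0}\alpha(lk_0)\le\Lambda(p)/k_0$. The variance of the sum is therefore at most $Kp\Sigma/k_0^2$. By Minkowski's inequality,
\begin{equation}\label{eq:kdir}
\Var\{B(k,x)-B(k',x)\}\le Kp\Sigma\,(k-k')^2/k_0^2 .
\end{equation}
Divide $\{k_0,\dots,k_1\}$ into at most $K/\eps$ ranges $[k^-,k^+]$ with $k^+-k^-\le\eps k_0$. Fix one of them.

\emph{Changing the threshold.} Fix a coordinate $j$. Call an interval $I\subset\R$ light if
\[
\Var\sum_{i\le p}\ind(M_{k^-,i}\in E)\le\eps^2p\Sigma\quad\text{for all Borel sets }E\subset\{y:y_j\in I\}.
\]
We use random signs, a device from \citet{Rio00}. For disjoint sets $E_l$, apply \eqref{eq:var} to $\zeta_i=\sum_l\pm\ind(M_{k^-,i}\in E_l)$ and average over the signs. This shows that the variances belonging to the $E_l$ sum to at most $8p\Sigma$. So a family of disjoint intervals contains at most $8/\eps^2$ that are not light.

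Intervals of $F_{k^-,j}$-probability at most $\eps^2/p$ are light. Since $F_{k^-,j}$ is continuous, $\R$ has a finite partition into light intervals that are open on the left and closed on the right. Merge neighbors as long as their union is light. At the end no union of two neighbors is light, so at most $16/\eps^2+1$ intervals remain. Subdivide these so that each has probability at most $\eps$; this leaves at most $K/\eps^2$ light intervals.

Doing this for every $j$ covers $[-\infty,\infty]^d$ by at most $K\eps^{-2d}$ closed boxes $[x^-,x^+]$. For $x,x'$ in one box, changing one coordinate at a time gives
\begin{equation}\label{eq:xdir}
\Var\{B(k^-,x)-B(k^-,x')\}\le d^2\eps^2p\Sigma .
\end{equation}

\emph{Cells.} Let $s,t\in P=[k^-,k^+]\times[x^-,x^+]$. By \eqref{eq:kdir} and \eqref{eq:xdir}, $\Var\{B(s)-B(t)\}\le K\eps^2p\Sigma$. This applies in particular to $H=B(k^-,x^+)-B(k^+,x^-)$. By \eqref{eq:lip}, $\E H\le(d+1)\eps p$. By monotonicity,
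\[
|\bar B(s)-\bar B(t)|\le H+\E H\le|\bar H|+2(d+1)\eps p .
\]
Hence $P\cap T$ is a $K\eps$-cell. There are at most $K\eps^{-2d-1}$ such sets. Make them disjoint and replace $\eps$ by $\eps/K$.
\end{proof}

\begin{Lemma}\label{L:equi}
Suppose that Assumption~\ref{A:mix} holds, or that $m=1$, $A=\{1\}$ and $\sum_h\alpha(h)<\infty$. Then $\CC_n$ is asymptotically uniformly equicontinuous in probability on $[0,1]^d\times A$.
\end{Lemma}
\begin{proof}
Fix $\delta\le1/2$. Take $k_0=\fl{ma_\wedge}$, $k_1=\fl{ma_\vee}$, $p=\fl{\delta q}$, $r=\fl{n/(2p)}$ and $\tau=\alpha(\ce{p/2})$. Then $r\tau\to0$. In the first case this follows from $r\tau\le n\Lambda(q)/p^2$, and in the second from $h\alpha(h)\to0$. In both cases $\Sigma\le Km$, with $K$ independent of $\delta$.

Up to an error of at most $2p$, $S_n$ is the sum of $r$ odd and $r$ even centered blocks. Apply Lemma~\ref{L:cells} and Proposition~\ref{P:chain} to both sums, with $\lambda=Kq$. For large $n$ we obtain a partition of $T$ into at most $\delta^{-V}$ cells such that, with probability at least $1-K\delta^{1/24}$, the oscillation of $S_n/q$ on every cell is at most $K\delta^{1/2}$.

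Let $s,t\in T$ correspond to points of $[0,1]^d\times A$ at distance at most $\kappa$. By \eqref{eq:lip}, applied to $F_k$ and to its margins, $\Prob(g_1(s)\ne g_1(t))\le K\kappa$ for large $n$. Therefore
\[
\frac r{q^2}\Var\{B_1(s)-B_1(t)\}\le K\kappa+\frac Km\sum_{h\le q}\min\{\alpha(h),\kappa\}.
\]
In both cases the right side vanishes as $n\to\infty$ and then $\kappa\to0$. By Lemma~\ref{L:scalar}, so does $\Prob(|S_n(s)-S_n(t)|>6\delta q)$, uniformly over such pairs.

For each pair of cells that contains such a pair $(s,t)$, fix one. At most $\delta^{-2V}$ pairs are fixed. The $\kappa$-modulus of continuity of $S_n/q$ is at most twice the largest oscillation on a cell plus the largest of the fixed increments. Let $n\to\infty$, then $\kappa\to0$, then $\delta\to0$, and use \eqref{eq:red}.
\end{proof}

\subsection{Step (iii): finite-dimensional distributions}

\begin{Lemma}\label{L:fidi}
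Under Assumptions~\ref{A:dom} and~\ref{A:mix}, $C_\infty$ is an extreme-value copula, and the finite-dimensional distributions of $\CC_n$ converge to those of $\CC$.
\end{Lemma}
\begin{proof}
We begin with the factorization argument of \citet{Lea83} and \citet{Hsi89}. Take a fixed number of adjacent time intervals with lengths of order $m$, and a threshold for each. The probability that all maxima are below their thresholds equals the product of the individual probabilities up to $o(1)$, uniformly in the thresholds. Indeed, by \eqref{eq:lip}, deleting the last $\fl{\sqrt m}$ points of each interval changes each probability by $o(1)$, and $\alpha(\fl{\sqrt m})\to0$. It follows that
\begin{equation}\label{eq:scale}
\|F_k-F_m^s\|\to0\qquad\text{if }k/m\to s\in(0,\infty),
\end{equation}
and likewise for the margins. For rational $s=s_1/s_2$, compare both terms with $F_{\fl{m/s_2}}^{s_1}$. For general $s$, use \eqref{eq:lip}.

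Let $x=\bF^\leftarrow_{\fl{ma}}(u)$ and $y=\bF^\leftarrow_{\fl{mc}}(v)$. By \eqref{eq:scale}, $\bF_m(x)\to u^{1/a}$ and $\bF_m(y)\to v^{1/c}$. Copulas are Lipschitz, so
\[
F_m(x)\to C_\infty(u^{1/a}),\qquad F_m(y)\to C_\infty(v^{1/c}),\qquad F_m(x\wedge y)\to C_\infty(u^{1/a}\wedge v^{1/c}).
\]
In particular $C_\infty(u)=C_\infty(u^{1/a})^a$, so $C_\infty$ is an extreme-value copula.

For almost every $\xi\in(-a,c)$, the union of the two windows in $\Cov(g_{\fl{m\xi}}(\fl{ma},x),g_0(\fl{mc},y))$ splits into three adjacent intervals with lengths of order $m$. The middle one is the overlap and has threshold $x\wedge y$. So this covariance converges to the integrand in \eqref{eq:cov}. For $p\le q$, the lags up to $p$ at which the windows are disjoint have absolute covariances summing to at most $2\Lambda(q)=o(m)$. By dominated convergence, if $p\le q$ and $p/m\to\infty$, then
\[
(pm)^{-1}\Cov\{B_1(\fl{ma},x),B_1(\fl{mc},y)\}
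\]
converges to \eqref{eq:cov}.

Now fix a linear combination of finitely many coordinates of $S_n/q$. Choose $\eta_n\to0$ so slowly that $\eta_n^2q/m\to\infty$ and $\Lambda(q)/(\eta_n^3m)\to0$. Split the sum into $r\sim n/p$ big blocks of length $p=\fl{\eta_nq}$, alternating with small blocks of length $p'=\fl{\eta_n^2q}$. The remainder is $O(\eta_n)$. Each of the two families is $\tau$-separated with $\tau=\alpha(\ce{p'/2})$, and $r\tau\le K\Lambda(q)/(\eta_n^3m)\to0$.

The variances of the small blocks sum to $O(\eta_n)$, so their sum is negligible by Lemma~\ref{L:scalar}. By \eqref{eq:VR}, the big blocks may be replaced by independent copies. These are bounded by $K\eta_n$, and their variances sum to the required limit. Lindeberg's theorem and the Cram\'er--Wold device complete the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{T:rank}}

\emph{The representation.} Let $\Delta_n=\|\CC_n\|=O_\Prob(1)$. Let $\omega_n$ be the modulus of continuity of $\CC_n$ in $u$ at distance $3\eps_n\Delta_n$, uniformly in $a$. Then $\omega_n\le2\Delta_n$ and $\omega_n=o_\Prob(1)$.

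Fix $(u,a)$, and put $k=\fl{ma}$ and $z=\MM_n(u,a)$. Almost surely $\hat U_{k,i,j}=G_j(U_{k,i,j})$, where $G_j$ is the $j$th margin of $\hat C^\circ_{n,k}$. We have $|G_j(v)-v|\le\eps_n\Delta_n$ on $[0,1]$. If $|v-u_j|\le\eps_n\Delta_n$, then also $|G_j(v)-v-\eps_nz_j|\le\eps_n\omega_n$. Hence, for all $v\in[0,1]$,
\[
v\le u_j-\eps_n(z_j+\omega_n)\ \Longrightarrow\ G_j(v)\le u_j\ \Longrightarrow\ v\le u_j-\eps_n(z_j-\omega_n).
\]
So $\hat C_{n,k}(u)$ lies between the values of $\hat C^\circ_{n,k}$ at the two points $u-\eps_nz\mp\eps_n\omega_n(1,\dots,1)$. Since $C_k$ is Lipschitz, \eqref{eq:rep} holds with error at most $(d+1)\omega_n$. Using only $|G_j(v)-v|\le\eps_n\|\CC_n(\cdot,a)\|$, the same comparison gives, for every $a$,
\begin{equation}\label{eq:crude}
\|\hCC_n(\cdot,a)\|\le(d+1)\|\CC_n(\cdot,a)\| .
\end{equation}

\emph{Sufficiency.} We can write $\phi_n(z;u,a)=\sum_j\phi_n(z_je_j;u^{[j]},a)$, where $u^{[j]}\in[0,1]^d$ has $j$th coordinate $u_j$ and lies within $\eps_n\|z\|$ of $u$. The functions $\phi_n$ are $1$-Lipschitz in each $z_j$, so the convergence in Assumption~\ref{A:loc}(b) is locally uniform in $t$.

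Take $z=-\MM_n(u,a)$. On $\{\delta\le u_j\le1-\delta\}$, the $j$th term equals $z_j\dot C_{\infty,j}(u)+o_\Prob(1)$ uniformly. Elsewhere, both the term and $z_j\dot C_{\infty,j}(u)$ are bounded by $|z_j|$. As $n\to\infty$ and then $\delta\to0$, this bound vanishes uniformly in probability, by equicontinuity and because $z_j=0$ for $u_j\in\{0,1\}$. Now apply \eqref{eq:rep} and the continuous mapping theorem.

\emph{Necessity.} Fix $(u,a)$ and let $J=\{j:0<u_j<1\}$. We first show that $\MM=(\CC(u^{(j)},a))_{j\le d}$ has support $\R^J\times\{0\}$. The extreme-value copula $C_\infty$ has an exponent measure $\mu$ \citep[Chapter 5]{Res87}. That is,
\[
-\log C_\infty(v)=\mu\{y:y_j>-1/\log v_j\text{ for some }j\}.
\]
For $j\in J$, let $f_j\in L^2(\mu)$ be the indicator of $\{y_j>-1/\log u_j\}$. These functions are nonzero. They are also distinct. Indeed, $f_j=f_l$ would give $u_j=u_l=C_\infty(u^{(j)}\wedge u^{(l)})$, and by max-stability the $(j,l)$ margin would then be $\min(u,v)$. Formula \eqref{eq:cov} yields
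\[
\Var\sum_{j\in J}\frac{c_j\MM_j}{u_j}=2a\int_0^1\sum_{j,l\in J}c_jc_l\big(e^{s\langle f_j,f_l\rangle}-1\big)ds=2a\sum_{N\ge1}\frac{\|\sum_jc_jf_j^{\otimes N}\|_2^2}{(N+1)!}.
\]
If this is zero, then $\sum_jc_j\langle f_j,f\rangle^N=0$ for all $f$ and all $N\ge1$. Choose $f$ such that the $\langle f_j,f\rangle$ are distinct and nonzero. Vandermonde's determinant gives $c=0$, which proves the claim on the support.

Now suppose that $\hCC_n$ has a weak limit with continuous paths. By \eqref{eq:rep}, the process $\phi_n(-\MM_n(v,c);v,c)$ is asymptotically equicontinuous in $(v,c)$. Fix $j\in J$ and $t\in\R$. Let $\omega(\kappa)$ be the upper limit in $n$ of the oscillation of $\phi_n(te_j;\cdot,\cdot)$ on the $\kappa$-neighborhood of $(u,a)$ in $[0,1]^d\times A$. We claim that $\omega(\kappa)\to0$ as $\kappa\to0$.

If not, the Arzel\`a--Ascoli theorem gives a subsequence and points $(v_n,c_n),(v'_n,c_n')\to(u,a)$ for which $\phi_n(\cdot;v_n,c_n)-\phi_n(\cdot;v'_n,c'_n)$ converges locally uniformly to a continuous $\psi$ with $\psi(te_j)\ne0$. At both points, $\MM_n$ equals $\MM_n(u,a)+o_\Prob(1)$. Equicontinuity then forces $\psi(-\MM)=0$ almost surely. This is impossible, since $-te_j$ is in the support of $\MM$.

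For $v$ and $v+se_j$ near $u$, with $s\ne0$, uniform convergence of $C_k$ gives
\[
\frac1s\int_0^s\phi_n(te_j;v+ye_j,a)\,dy\ \longrightarrow\ t\,\frac{C_\infty(v+se_j)-C_\infty(v)}s .
\]
Within the $\kappa$-neighborhood, the limits on the right thus differ by at most $\omega(\kappa)$ from each other. They differ by at most $\omega(\kappa)$ from any limit point of $\phi_n(te_j;v_n,c_n)$ with $(v_n,c_n)\to(u,a)$ as well. Since $u$ was arbitrary, $\dot C_{\infty,j}$ exists and is continuous on $\{0<u_j<1\}$, and $\phi_n(te_j;v_n,c_n)\to t\dot C_{\infty,j}(u)$ for all such sequences. Compactness gives Assumption~\ref{A:loc}(b). \qed

\section{Proofs for Section~\ref{sec:app}}

Let $Y_{n,k}=(nk)^{-1/2}\|S_n\|$, where the supremum is over the set $T$ with $k_0=k$ and $k_1=4k$.

\begin{Lemma}\label{L:tail}
If $\sum_h\alpha(h)<\infty$, there is $K$ such that, for all $y>0$ and all positive integers $n,k,J$,
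\[
\Prob(Y_{n,k}>y)\le Ky^{-1/12},\qquad\Prob(Y_{n,k}>K\sqrt J)\le e^{-J}+KJ^2/k .
\]
\end{Lemma}
\begin{proof}
Put $n'=n/J$, $q'=\sqrt{n'k}$ and $p=\ce{Gq'}$, where $G\ge8$ and $G^2\ge8\Lambda(\infty)$. If $n'<k$ or $n'<2p$, then $Y_{n,k}\le\sqrt{n/k}\le K\sqrt J$, and there is nothing to prove (take $J=1$ for the first bound). Otherwise let $r'=\fl{n'/(2p)}$, $r=\fl{n/(2p)}$ and $\tau=\alpha(\ce{p/2})$. Then $p\ge2k_1$, $r\le2Jr'$ and $r'\tau\le1/(8k)$.

Take $r'$ consecutive odd blocks, some of which may be replaced by zero, and put $\lambda=Kq'/\delta$. By \eqref{eq:var}, $T$ itself is a $\delta$-cell for large enough $K$. It contains a point, given by $u=0$, at which all blocks vanish. Lemma~\ref{L:cells} and Proposition~\ref{P:chain} show that the centered sum has norm at most $K\delta^{-1/2}q'$ with probability at least $1-K\delta^{1/24}$. For $J=1$, this and the same bound for the even blocks give the first inequality.

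Choose $K_1$ such that every centered sum of at most $r'$ consecutive odd blocks has norm above $K_1q'$ with probability at most $1/8$. Let $\sigma_1$ be the first $i$ with $\|\sum_{l\le i}\bar B_{2l-1}\|>2K_1q'$. We use Ottaviani's argument, as in \citet{Buc15}. On $\{\sigma_1=i\}$ with $i\le r'$, either the sum of the first $r'$ blocks or the sum of blocks $i+1,\dots,r'$ has norm above $K_1q'$. Hence $\frac78\Prob(\sigma_1\le r')\le\frac18+r'\tau$, and so $\Prob(\sigma_1\le r')\le1/2$.

Define $\sigma_2<\sigma_3<\cdots$ by restarting the sum after each of these times. For $x\le r$,
\[
\Prob(\sigma_{N+1}\le x)\le\sum_{i<x}\Prob(\sigma_N=i)\Prob(\sigma_1\le x-i)+r\tau .
\]
Let $\sigma_N^*$ be a sum of $N$ independent copies of $\sigma_1$. Induction and Markov's inequality give
\[
\Prob(\sigma_N\le r)\le\Prob(\sigma_N^*\le2Jr')+Nr\tau\le e^{2J}\Big(\frac{1+e^{-1}}2\Big)^N+Nr\tau .
\]
For $N=11J$, this is at most $e^{-J}/2+KJ^2/k$. On $\{\sigma_N>r\}$, the centered sum of the $r$ odd blocks has norm at most $N(2K_1q'+p)\le K\sqrt{Jnk}$. Add the even blocks and the remainder, which is at most $2p$.
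\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:all}]
For $l\in\Z$ with $m2^{l+1}\ge1$, put $k(l)=\max\{1,\fl{m2^l}\}$. By \eqref{eq:red},
\[
\|\CC_n(\cdot,a)\|\le\sqrt{2a}\,(Y_{n,k(l)}+4)\qquad\text{for }2^l\le a\le2^{l+1}.
\]
For smaller $l$ the process is zero. Let $J_l=\ce{2\log|l|}$. We claim that
\[
\lim_{l_0\to\infty}\limsup_{n\to\infty}\sum_{|l|\ge l_0}\Prob(Y_{n,k(l)}>K\sqrt{J_l})=0 .
\]
If $k(l)\ge(\log\log m)^3$, use the second bound of Lemma~\ref{L:tail}. The terms $e^{-J_l}\le l^{-2}$ are summable. The terms $J_l^2/k(l)$ sum to $O(1/m)$ over $l>0$. They sum to $O(1/\log\log m)$ over $l<0$, where $J_l\le K\log\log m$. There remain $O(\log\log\log m)$ indices, all with $J_l\ge\log\log m$. By the first bound, each contributes $O((\log\log m)^{-1/24})$. This proves the claim.

By the growth of $w$, the supremum of $|\CC_n|/w$ outside $a\in[2^{-l_0},2^{l_0}]$ tends to zero in probability as $n\to\infty$ and then $l_0\to\infty$. The same holds for $\hCC_n$ by \eqref{eq:crude}, and for the limit processes by the portmanteau theorem. Together with Theorems~\ref{T:known} and~\ref{T:rank} on compact intervals, this gives the convergence statements.

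For the last assertion, let $a\le c$ and $v=u$. The integrand in \eqref{eq:cov} is then $C_\infty(u)^2\{C_\infty(u)^{-\ell/c}-1\}\le Ka/c$. So the variance of $\CC(u,a)$ is a positive multiple of $a$, and the correlation of $\CC(u,a)$ and $\CC(u,c)$ is at most $K\sqrt{a/c}$. Along $a=b^{l}$ or $a=b^{-l}$, with $b$ large, all correlations are at most $1/2$. By Slepian's inequality, the maximum of $\CC(u,a)/\sqrt a$ over $L\le l\le2L$ exceeds a positive multiple of $\sqrt{\log L}$ with probability tending to one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:donsker}]
For uniform margins, Lemma~\ref{L:equi} with $m=1$ gives equicontinuity. The finite-dimensional distributions converge by the central limit theorem for bounded stationary sequences with summable $\alpha(h)$ \citep{Ibr62}.

In general, let $F_j$ be the margins of $F$. Put $U_{t,j}=F_j(X_{t,j}-)+V_{t,j}\{F_j(X_{t,j})-F_j(X_{t,j}-)\}$, where the $V_{t,j}$ are i.i.d.\ uniform and independent of $(X_t)$. The series $(U_t)$ is stationary, has uniform margins and has mixing coefficients at most $\alpha(h)$. Almost surely, $X_t\le x$ if and only if $U_t\le(F_j(x_j))_j$, for all $x$. The result follows by the continuous mapping theorem.
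\end{proof}

\section{Proof of Theorem~\ref{T:opt}}

The series will be i.i.d.\ except for long spells of low values. Heavy-tailed sojourn times are a classical source of counterexamples; see \citet{DMR94}. Below, $c>0$ is a constant that may decrease from line to line.

\emph{Construction.} Since $\sum_{h<2m}\theta_h=o(m)$, there is a subsequence $(n_l)$ such that $m_l=m_{n_l}$ and $q_l=\fl{\sqrt{n_lm_l}}$ satisfy
\[
\sum_{h=2m_l}^{q_l}\theta_h\ge cm_l,\qquad2m_{l+1}>q_l,\qquad\theta_{2m_{l+1}}\le\theta_{q_l}/2 .
\]
Define a law by $\Prob(L=h)=\{\theta_h-\theta_{h+1}\ind(h<q_l)\}/(8h)$ for $2m_l\le h\le q_l$ and $l\ge1$, with the remaining mass at $0$. Telescoping and summation by parts give, for $h\ge1$,
\begin{equation}\label{eq:L}
\E[L;L\ge h]=\frac18\sum_{l:q_l\ge h}\theta_{\max(h,2m_l)}\le\frac{\theta_h}4,\qquad\E[L^2;2m_l\le L\le q_l]\ge cm_l .
\end{equation}
For $s\in\Z$, take the following variables, all independent: a copy $L_s$ of $L$, a fair coin $\xi_s\in\{0,1\}$, $V_s$ uniform on $(0,1)$, and $W_s$ uniform on $(0,1)^2$. Let $I_s=[s,s+L_s)\cap\Z$. Almost surely, each time lies in finitely many of these intervals. Its \emph{owner}, if it has one, is the longest of them, and the earliest in case of ties.

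Call $t$ \emph{low} if $t-1$ and $t$ have the same owner $I_s$ and $\xi_s=1$. In that case put $X_t=(-V_s,V_s-1)$. Otherwise put $X_t=W_t$. The series is strictly stationary and has continuous margins.

\emph{Mixing.} Rebuild $(X_t)_{t\ge h}$ using only the intervals with $s\ge1$. The result is independent of $(X_t)_{t\le0}$. It agrees with the original unless some $I_s$ with $s\le0$ contains $h-1$, which has probability at most $\sum_{y\ge h}\Prob(L\ge y)\le\theta_h/4$. Hence $\beta(h)\le\theta_h/2$.

\emph{The copula assumptions.} Let $N_k$ count the times in $\{1,\dots,k\}$ that are not low. By the ergodic theorem, $N_k/k\to\vartheta$ for a constant $\vartheta\ge3/4$. With $G_k(s)=\E e^{-sN_k/k}$, we have
\[
C_k(G_k(s),G_k(s'))=G_k(s+s')\qquad(s,s'\ge0).
\]
Further, $G_k(s)\to e^{-\vartheta s}$ and $-G_k'(s)\to\vartheta e^{-\vartheta s}$, uniformly on $[0,\infty)$ by monotonicity. Put $z_k=\Prob(N_k=0)\to0$. For $u,v>z_k$, the derivative of $C_k(u,v)$ in $u$ is $G_k'(s+s')/G_k'(s)$, where $u=G_k(s)$ and $v=G_k(s')$. For $v\le z_k<u$, we have $C_k(u,v)=v$. Thus $C_k(u,v)\to uv$, and the derivative in $u$ tends to $v$ uniformly on $[\delta,1-\delta]\times[0,1]$. The other coordinate is symmetric. Assumptions~\ref{A:dom} and~\ref{A:loc} follow.

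\emph{The number of low windows.} From now on let $n=n_l$, $m=m_l$, $q=q_l$ and $b=n-m+1$. Call a window of length $m$ low if all its times are low. Consecutive low times have the same owner. The number of low windows among the $b$ windows of the sample is therefore $b\hat z=\sum_s\xi_sw_s$, where the $w_s\ge0$ depend only on the lengths $(L_{s'})_{s'}$. Note that $\E\hat z=z_m$.

Let $1\le s\le n/2$ and $2m\le L_s\le q$. Call $s$ blocked if $I_s$ meets another interval that is at least as long. Given $L_s$, this has probability at most $2\E[L;L\ge2m]\le\theta_{2m}\to0$. If $s$ is not blocked and $n$ is large, then $w_s\ge L_s-m\ge L_s/2$.

For each of the two groups $s\in(0,n/4]$ and $s\in(n/4,n/2]$, let $Q=\sum_sL_s^2\ind(2m\le L_s\le q)$. By \eqref{eq:L}, $\E Q\ge cq^2$, and clearly $\Var Q\le q^2\E Q$. The Paley--Zygmund inequality gives $\Prob(Q\ge\E Q/2)\ge c$, independently for the two groups. The blocked terms of $Q$ have expectation $o(\E Q)$. So, with probability at least $c$, both groups satisfy $\sum_sw_s^2\ge cq^2$.

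Condition on the lengths and on this event. By symmetry, the first group contributes at least $\frac12\sum_sw_s\ge cq$ to $b\hat z$ with probability at least $1/2$. Now condition also on all coins outside the second group. The contribution of that group is a shifted Rademacher sum with standard deviation $\sigma\ge cq$. By symmetry and the Paley--Zygmund inequality, it differs from any given number by at least $\sigma/2$ with probability at least $3/32$. Consequently,
\begin{equation}\label{eq:anti}
\Prob\big(\hat z\ge c\eps_n,\ |\hat z-z_m|\ge c\eps_n\big)\ge c,\qquad\text{and hence}\quad z_m\ge c\eps_n .
\end{equation}

\emph{Failure of equicontinuity.} A low window has maximum $(-V_s,V_s-1)$, and every other window has a positive maximum in both coordinates. Hence
\[
C_m(v,v)=(2v-z_m)_+\quad\text{for }v\le z_m,\qquad\text{and}\qquad\CC_n((z_m,z_m),1)=(\hat z-z_m)/\eps_n .
\]
If $\hat z<z_m$, then $\hat C_{n,m}(\hat z,\hat z)=\hat z$. This exceeds $C_m(\hat z,\hat z)$ by $\min(\hat z,z_m-\hat z)$.

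If $\hat z>z_m$, the two sets $\{i:\hat U_{m,i,j}\le z_m\}$, $j=1,2$, consist of low windows, and each has at most $bz_m$ elements. One is an upper set and the other a lower set in the order of the $V_s$. So they are disjoint, or they cover all low windows. Therefore $\hat C_{n,m}(z_m,z_m)\le(2z_m-\hat z)_+$. This falls short of $C_m(z_m,z_m)$ by at least $\min(z_m,\hat z-z_m)$.

By \eqref{eq:anti}, with probability at least $c$, both $|\CC_n((v,v),1)|$ and $|\hCC_n((v,v),1)|$ have supremum at least $c$ over $v\le z_m$. Both processes vanish at $v=0$, and $z_m\to0$. So neither is asymptotically equicontinuous, and neither has a weak limit with continuous paths. \qed

\end{document}
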